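# Relative error bounds for exponentially small confinement losses of leaky modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The confinement loss $\gamma$ of a leaky mode is the imaginary part of an eigenvalue. It is often far smaller than the error with which that eigenvalue is computed, and then error bounds for eigenvalues or eigenspaces say nothing about it. We bound its *relative* error for the scalar model of a fiber whose cladding is a thick barrier with general microstructure. For the fundamental mode, finite elements of degree $p$ with the exact radiation condition satisfy $|\gamma_h-\gamma|\le C h^{2p}\log(1/\gamma)\,\gamma$ as soon as $h^{2p}\log(1/\gamma)$ is small. This mesh condition is shown to be necessary. We also treat perfectly matched layers and the total loss of eigenvalue clusters. Finally, weighted residuals of source problems give a reliable estimator for the relative error on arbitrary meshes.

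## 1. Introduction

A leaky mode of an optical fiber is an eigenfunction of a nonselfadjoint problem. The imaginary part of its eigenvalue measures the rate at which the mode loses power, and this confinement loss $\gamma$ is usually the reason for computing the mode. In a well-designed fiber, $\gamma$ is many orders of magnitude smaller than the real part, and frequently smaller than the discretization error. The goal of this work is to determine when such a computed loss is nevertheless correct.

Approximation of nonselfadjoint eigenproblems has an extensive theory. It includes a priori estimates [2], convergence of perfectly matched layers (PML) for resonances [10, 14], dual weighted residual estimators [12], and adaptive methods with optimal rates [18]. Our starting point is the work of Gopalakrishnan and Pinochet-Soto [9], who bound the gap between exact and discrete eigenspaces by source problem estimators and apply this to a leaky fiber mode. The computation of losses is studied numerically in [7, 8, 17]. The error bounds in this literature are absolute. For elements of degree $p$ they certify a loss only when $h^{2p}\ll\gamma$, which takes about $\gamma^{-1/p}$ unknowns. We know of no earlier finite element bound on the relative error that stays useful as $\gamma\to0$.

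We consider a core of fixed size inside a cladding of radius $R$ that acts as a barrier. For the fundamental mode, $\log(1/\gamma)$ is comparable to $R$. We prove the following, with constants uniform in $R$ and in the microstructure.

1. With the exact radiation condition,
$$\frac{|\gamma_h-\gamma|}{\gamma}\le C\,h^{2p}\log\frac1\gamma$$
whenever $h^{2p}\log(1/\gamma)$ is small (Theorem 4.3). Thus $O(\log(1/\gamma)^{2+1/p})$ unknowns give any fixed relative accuracy.
2. With a discretized PML, the same holds with higher powers of the logarithm and a truncation term (Proposition 4.4).
3. When $h^{2p}\log(1/\gamma)$ is large, the Galerkin matrices need not determine even the order of magnitude of $\gamma$ (Proposition 4.6).
4. On any mesh, the relative error is bounded by weighted residuals of source problems, provided these residuals are small (Theorem 3.2).

The upper bounds also hold for the total loss of any cluster below the barrier when the cladding is homogeneous. For higher modes in a general cladding, they hold relative to a computable majorant of the loss.

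The proof rests on two observations. If the fiber is closed by a reflecting wall, its Galerkin eigenvalues are real, so their errors do not enter the loss directly. Also, the tail of a mode can be computed to relative accuracy, although finite elements have no maximum principle. We show this in norms weighted by a positive solution, in which the source problem is stable with a constant $O(R)$.

Several ingredients come from elsewhere. Comparison with a closed problem is classical for shape resonances [4, 11], as are exponentially weighted estimates [1]. The argument for discrete decay is of the kind used in [15]. Lemma 4.2 adapts the idea of Galkowski and Spence [5] that only a smoothing part of the operator determines the preasymptotic threshold.

The results concern Galerkin methods for the scalar equation, in exact arithmetic. Antiresonant fibers, such as the example in [9], have no barrier and are not covered.

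Section 2 expresses the loss through source problems and determines its size. Section 3 develops the estimator. Section 4 applies the theory to finite elements.

## 2. The loss of a cluster of leaky modes

The main result of this section, Theorem 2.6, identifies the size of the loss with the boundary values of a positive solution.

Let $B_t\subset\mathbb R^2$ be the disc of radius $t$ about the origin, and put $\Omega=B_R$ and $\Gamma=\partial\Omega$. Let $W$ be real and vanish outside $\Omega$. Leaky modes are the outgoing solutions of
$$-\Delta u+Wu=\lambda u\quad\text{in }\mathbb R^2 .$$
Let $H=-\Delta+W$ on $\Omega$, with the Neumann condition.

**Assumption 2.1 (On the Fiber).** There are constants $b,g,\alpha>0$, $\rho\ge1$, $\sigma\in(0,1)$, and a number $\lambda_*\in[g,b-g]$, such that:

- (a) $|W|\le\alpha$, and $W=b$ for $\sigma R<r<R$;
- (b) $H+\alpha 1_{B_\rho}\ge\lambda_*+g$;
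- (c) $H$ has $m\ge1$ eigenvalues $\nu_1,\dots,\nu_m$, counted with multiplicity, within distance $1/R$ of $\lambda_*$, and no others within $3/R$.

Condition (b) says that the region outside the core $B_\rho$ is a barrier on average. It allows $W<\lambda_*$ in parts of the cladding.

We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if both $X\lesssim Y$ and $Y\lesssim X$. Constants $c,C>0$ depend only on $b,g,\alpha,\rho,\sigma$, and $R$ is assumed to exceed such a constant. The pairings $(\cdot,\cdot)$ on $\Omega$ and $\langle\cdot,\cdot\rangle$ on $\Gamma$ are *bilinear*. The norm of $H^j(\Omega)$ is $\|\cdot\|_j$. The norm $\|\cdot\|_{t,\Gamma}$ of $H^t(\Gamma)$ uses arc length and the Fourier weights $(1+|n|/R)^t$, so trace inequalities are uniform in $R$. Put
$$\mathbb D=\{z:|z-\lambda_*|\le2/R\},\qquad \mathcal C=\partial\mathbb D .$$

### 2.1. The radiation condition

We use exterior complex scaling. With $s=e^{i\pi/4}$ and $\zeta=(R+s(r-R))/r$, let
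$$\mathfrak e_z(u,v)=\int_{r>R}\Big(\frac\zeta s\,\partial_ru\,\partial_rv+\frac{s}{\zeta r^2}\,\partial_\theta u\,\partial_\theta v-zs\zeta\,uv\Big)dx .$$
The eigenproblem is to find $\lambda$ and $0\ne u\in H^1(\mathbb R^2)$ with
$$(\nabla u,\nabla v)+((W-\lambda)u,v)+\mathfrak e_\lambda(u,v)=0\qquad\text{for all }v\in H^1(\mathbb R^2).\tag{2.1}$$
The **loss** of the cluster is $\gamma=-\sum_j\operatorname{Im}\lambda_j$, summed over the eigenvalues in $\mathbb D$ with algebraic multiplicity.

**Lemma 2.2.** *There is $\kappa\in\mathbb C$ with $\operatorname{Re}\kappa\approx|\kappa|\approx1$ such that, for $z\in\mathbb D$,*
$$\operatorname{Re}\big(\kappa\,\mathfrak e_z(u,\bar u)\big)\gtrsim R^{-2/3}\|u\|^2_{H^1(r>R)}.\tag{2.2}$$
*Let $Ef$ be the solution of the homogeneous exterior equation with trace $f$, and define $\langle\Lambda(z)f,v\rangle=-\mathfrak e_z(Ef,v)$. Then $\Lambda$ is a holomorphic Fourier multiplier, and*
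$$|\Lambda_n(z)|\lesssim1+|n|/R,\qquad \|Ef\|_{H^1(r>R)}\lesssim R^{1/3}\|f\|_{1/2,\Gamma}.$$
*For real $z\in\mathbb D$, $\operatorname{Im}\Lambda_n(z)>0$ for all $n$, and $\operatorname{Im}\Lambda_n(z)\gtrsim1$ for $|n|\le\sqrt g\,R/2$.*

*Proof.* Since $\zeta$ is a convex combination of $1$ and $s$, we have $|\zeta|\approx1$, and $\omega=\arg\zeta\in[0,\pi/4)$ satisfies $\omega\approx1-R/r$. At $z=\lambda_*$, the three coefficients of $\mathfrak e_z$, multiplied by $i/s$, have real parts
$$|\zeta|\cos\omega,\qquad |\zeta|^{-1}\sin\omega,\qquad \lambda_*|\zeta|\sin\omega .$$
For $r>R+R^{1/3}$ we have $\omega\gtrsim R^{-2/3}$. Comparing values of $u$ at radii $R^{1/3}$ apart therefore gives
$$R^{-2/3}\|u\|^2_{L^2(r>R)}\lesssim\int_{r>R}\big(|\partial_ru|^2+\omega|u|^2\big)\lesssim\operatorname{Re}\big((i/s)\,\mathfrak e_{\lambda_*}(u,\bar u)\big).$$
Replacing $\lambda_*$ by $z$ costs $O(R^{-1})\|u\|^2$, which is absorbed. Also $\operatorname{Re}\mathfrak e_z(u,\bar u)\ge c\|\nabla u\|^2-C\|u\|^2$. Hence (2.2) holds with $\kappa=i/s+\epsilon R^{-2/3}$ for a small $\epsilon>0$.

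For real $z=k^2$, separation of variables gives $\Lambda_n=kH_n'(kR)/H_n(kR)$, where $H_n$ is the Hankel function of the first kind. So $\Lambda$ is the outgoing Dirichlet-to-Neumann map. The Wronskian gives
$$\operatorname{Im}\Lambda_n=\frac{2}{\pi R\,|H_n(kR)|^2}.$$
By [19, §§13.73–13.74], $|H_n(t)|$ increases with $n\ge0$, and $\sqrt{t^2-n^2}\,|H_n(t)|^2\le2/\pi$ for $t>n$. The second fact gives the lower bound. The first, with $H_n'=H_{n-1}-nH_n/t$, gives the upper bound for $n\ne0$. For $n=0$ it follows from large-argument asymptotics.

For complex $z$, let $E_z$ denote the extension at $z$. Then
$$\langle(\Lambda(z)-\Lambda(\lambda_*))f,f'\rangle=(z-\lambda_*)\int_{r>R} s\zeta\,E_zf\,E_{\lambda_*}f' ,$$
while (2.2) gives $\|E_zf\|_{H^1}^2\lesssim R^{2/3}|\langle\Lambda(z)f,\bar f\rangle|$. Consequently
$$|\Lambda_n(z)-\Lambda_n(\lambda_*)|\lesssim R^{-1/3}|\Lambda_n(z)\Lambda_n(\lambda_*)|^{1/2},$$
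and the remaining bounds follow. ∎

### 2.2. Source problems in weighted norms

Put $D=B_{\rho+1}$ and $H_1=H+\alpha1_D$. The **envelope** and its boundary size are
$$w=(H_1-\lambda_*)^{-1}1_D,\qquad\beta=\|w\|_{0,\Gamma}.$$

**Lemma 2.3.** *The envelope is positive, $w\approx1$ on $D$, and $\|w\|_0\lesssim1$. Moreover,*
$$w(x)\lesssim e^{C_0|x-x'|}w(x'),\qquad e^{-CR}\lesssim\beta\lesssim e^{-cR}.\tag{2.3}$$
*If $W=b$ for $\rho<r<R$, then $\beta\approx e^{-R\sqrt{b-\lambda_*}}$. For $z\in\mathbb D$, pointwise,*
$$|(H_1-z)^{-1}f|\lesssim w\ \text{ if }|f|\le1_D,\qquad|(H_1-z)^{-1}f|\lesssim Rw\ \text{ if }|f|\le w.\tag{2.4}$$

*Proof.* For $0\le t\le g/2$ let
$$w_t=(H_1-\lambda_*-t)^{-1}1_D=\int_0^\infty e^{(\lambda_*+t)\tau}e^{-\tau H_1}1_D\,d\tau .$$
The semigroup preserves positivity. By (b), $\|w_t\|_0\lesssim1$, and so $w_t\lesssim1$ by local boundedness. Comparison with a Dirichlet problem on $B_{\rho+2}$ gives $w\gtrsim1$ on $D$. Thus $1_D/w$ is bounded, and $w$ solves a homogeneous equation with a bounded potential. Harnack's inequality, with reflection at $\Gamma$, gives the first bound in (2.3) and $w\gtrsim e^{-CR}$.

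On $\sigma R<r<R$, the function $\cosh(\sqrt g(R-r))$ is a supersolution with zero Neumann data on $\Gamma$. This gives $\beta\lesssim e^{-cR}$.

Suppose $W=b$ for $\rho<r<R$, and put $\mu=\sqrt{b-\lambda_*}$. There, the radial factor of the $n$th Fourier mode of a solution with zero Neumann data is a multiple of
$$Y_n(r)=K_n(\mu r)I_n'(\mu R)-I_n(\mu r)K_n'(\mu R).$$
Since $Y_n(R)=1/(\mu R)$, for fixed $n$ and $r_0$ we have
$$Y_n(R)/Y_n(r_0)\approx R^{-1/2}e^{-\mu R}.\tag{2.5}$$
Comparing $w$ with $Y_0$ outside $D$ gives $\beta\approx e^{-\mu R}$.

Hölder's inequality in the integral for $w_t$ gives
$$w_t\le w^{1-2t/g}\,w_{g/2}^{2t/g}.$$
Since $w\gtrsim e^{-CR}$, it follows that $w_{3/R}\lesssim w$. The semigroup formula also gives $|(H_1-z)^{-1}f|\le(H_1-\lambda_*-2/R)^{-1}|f|$. This proves the first bound in (2.4). The second follows from $w\le w_{3/R}$ and the resolvent identity
$$(H_1-\lambda_*-2/R)^{-1}w_{3/R}=R\,(w_{3/R}-w_{2/R}).\qquad ∎$$

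By (b), the form of $H+\alpha1_{B_\rho}-\lambda_*$ dominates $c\|v\|_1^2$. Poincaré's inequality on small squares provides real functions $\psi_1,\dots,\psi_L\in C_c^\infty(D)$, depending only on the constants, with
$$\alpha\|v\|_{L^2(B_\rho)}^2\le\sum_i|(v,\psi_i)|^2+\frac c2\|\nabla v\|_0^2 .$$
Define
$$\mathfrak a_z(u,v)=(\nabla u,\nabla v)+((W-z)u,v)+\sum_i(u,\psi_i)(v,\psi_i),\qquad\mathfrak b_z=\mathfrak a_z+\mathfrak e_z .$$
We now omit the subscript $z\in\mathbb D$. These symmetric forms satisfy
$$\operatorname{Re}\kappa\,\mathfrak a(v,\bar v)\gtrsim\|v\|_1^2,\qquad\operatorname{Re}\kappa\,\mathfrak b(v,\bar v)\gtrsim|\!|\!|v|\!|\!|^2:=\|v\|_1^2+R^{-2/3}\|v\|_{H^1(r>R)}^2.\tag{2.6}$$
By Lemma 2.2, the form $\mathfrak a-\langle\Lambda\cdot,\cdot\rangle$ is uniformly bounded and coercive on $H^1(\Omega)$.

Choose a maximal $\frac12$-separated set of points $x_Q\in\overline\Omega$. Let $Q=\Omega\cap B(x_Q,1)$ and $w_Q=w(x_Q)$, and let $\chi_Q$ be a uniformly smooth partition of unity on $\overline\Omega$ subordinate to the discs $B(x_Q,1)$. We use two families of norms:
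$$\|v\|_{j,w}=\max_Q\frac{\|v\|_{H^j(Q)}}{w_Q},\qquad\|v\|_j^*=\sum_Qw_Q\|v\|_{H^j(Q)}.$$
For $j=0$, each is uniformly equivalent to the dual of the other. The symbol $|\cdot|_j$ stands for either family, and $|v|_j$ is to be read consistently within a formula. For a functional $\ell$, let $\|\ell\|_Q$ be its norm on the functions in $H^1(\Omega)$ supported in $B(x_Q,1)$. By (2.3), the sum of $w_Q^2$ over the cells within a fixed distance of $\Gamma$ is comparable to $\beta^2$. In particular,
$$\|v\|_{1/2,\Gamma}\lesssim\beta\|v\|_{1,w}.\tag{2.7}$$

For a constant $M\ge2\alpha$, write
$$\mathfrak a(u,v)=\mathfrak c(u,v)-(Bu,v),\qquad \mathfrak c(u,v)=(\nabla u,\nabla v)+((W+M)u,v),$$
where $Bu=(M+z)u-\sum_i(u,\psi_i)\psi_i$. The operator $B$ is symmetric and bounded in all the weighted norms. Let $T$ and $G$ be the solution operators of $\mathfrak c$ and $\mathfrak a$. Then $G=T+TBG=T+GBT$.

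**Lemma 2.4.** *For a sufficiently large fixed $M$,*
$$\|T\ell\|_{1,w}\lesssim\max_Q\frac{\|\ell\|_Q}{w_Q},\qquad\|T\ell\|_1^*\lesssim\sum_Qw_Q\|\ell\|_Q,\qquad|Tf|_2\lesssim|f|_0,\tag{2.8}$$
$$|Gf|_1\lesssim R\,|f|_0,\qquad\|G\psi_i\|_{1,w}\lesssim1.\tag{2.9}$$

*Proof.* Let $u=T\ell$, with $\ell$ supported in $B(x_Q,1)$. Put $t_0=M^{-1/2}$, and let $\mathcal E(t)$ be the integral of $|\nabla u|^2+M|u|^2$ over $\Omega\setminus B(x_Q,t)$. For $t\ge1$, test the equation with $\chi\bar u$, where $\chi$ rises from $0$ to $1$ between the radii $t+2t_0$ and $t+3t_0$. This gives
$$\mathcal E(t+5t_0)\le C\big(\mathcal E(t)-\mathcal E(t+5t_0)\big),\tag{2.10}$$
with $C$ independent of $M$. So $u$ decays at the exponential rate $c\sqrt M$. Fix $M$ so that this rate exceeds $C_0+1$. Decomposing a general functional by the $\chi_Q$ and summing with (2.3) proves the first two bounds in (2.8). Local $H^2$ regularity proves the third.

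Let $\|f\|_{0,w}\le1$ and $u=Gf$. Then $\|u\|_1\lesssim\|f\|_0\lesssim1$, so $u$ is bounded on $D$ by local regularity. Hence $(H_1-z)u=f+f'$ with $|f'|\lesssim1_D$, and (2.4) bounds the contribution of $f'$ by $Cw$. Next, $|Tf|\lesssim w$ pointwise by (2.8) and Sobolev embedding, and
$$(H_1-z)^{-1}f=Tf+(H_1-z)^{-1}(M+z-\alpha1_D)Tf .$$
Thus (2.4) gives $|u|\lesssim Rw$ pointwise. If $f=\psi_i$, the first bound in (2.4) gives $|u|\lesssim w$ instead.

By symmetry and duality, $\|Gf\|_0^*\lesssim R\|f\|_0^*$ as well. The identity $G=T+TBG$ upgrades these bounds to (2.9). ∎

### 2.3. A formula for the loss

For $y\in H^1(\Omega)$, define $\mathcal Xy\in H^1(\mathbb R^2)$ by $\mathfrak b(\mathcal Xy,v)=\mathfrak a(y,v)$ for all $v$. On $\Omega$, the difference $\mathcal Xy-y$ solves the coercive problem for $\mathfrak a-\langle\Lambda\cdot,\cdot\rangle$ with load $\Lambda y$. Therefore
$$\|\mathcal Xy-y\|_1\lesssim\|y\|_{1/2,\Gamma}.\tag{2.11}$$
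The form
$$\mathfrak s(y,y')=\mathfrak a(\mathcal Xy-y,y')=\langle\Lambda\mathcal Xy,y'\rangle\tag{2.12}$$
is symmetric, because $\mathfrak a(\mathcal Xy,y')=\mathfrak b(\mathcal Xy,\mathcal Xy')$. It is bounded by $C\|y\|_{1/2,\Gamma}\|y'\|_{1/2,\Gamma}$.

Let $y_i=G\psi_i$ and $x_i=\mathcal Xy_i$. They solve the source problems with load $\psi_i$ for the closed and the open fiber. Define holomorphic $L\times L$ matrices by
$$A^0_{ij}=(y_i,\psi_j),\qquad A_{ij}=(x_i,\psi_j),\qquad F_{ij}=A_{ij}-A^0_{ij}=\mathfrak s(y_i,y_j).$$

**Lemma 2.5.** *On $\mathcal C$, the matrix $N=(I-A^0)^{-1}$ satisfies $\|N\|\lesssim R$, and $\|F\|\lesssim\beta^2$. Problem (2.1) has exactly $m$ eigenvalues in $\mathbb D$, and*
$$\gamma=\operatorname{Im}\frac1{2\pi i}\oint_{\mathcal C}\log\det(I-NF)\,dz.\tag{2.13}$$

*Proof.* The closed and open eigenproblems are finite rank perturbations of the invertible forms $\mathfrak a$ and $\mathfrak b$. Taking Schur complements, their eigenvalues in $\mathbb D$ are the zeros of $\det(I-A^0)$ and $\det(I-A)$, with the same algebraic multiplicities [6]. Also
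$$N_{ij}=\delta_{ij}+((H-z)^{-1}\psi_i,\psi_j),\tag{2.14}$$
so (c) bounds $N$. The bound on $F$ follows from (2.7) and (2.9).

The quotient of the two determinants is $\det(I-NF)$, and $\|NF\|\lesssim R\beta^2\ll1$. So it has a single-valued principal logarithm on $\mathcal C$, and the two problems have equally many eigenvalues in $\mathbb D$. The argument principle and an integration by parts give
$$\sum_j\lambda_j-\sum_j\nu_j=-\frac1{2\pi i}\oint_{\mathcal C}\log\det(I-NF)\,dz .$$
The $\nu_j$ are real, so (2.13) follows. ∎

**Theorem 2.6 (Size of the Loss).** *Under Assumption 2.1, $|\gamma|\lesssim\beta^2$. In each of the following cases, Assumption 2.1 holds, $\gamma\approx\beta^2$, and $\log(1/\gamma)\approx R$.*

- *(F) Conditions (a) and (b) hold, and $\lambda_*$ is the lowest eigenvalue of $H$. Then $m=1$.*
- *(H) $W=b$ for $\rho<r<R$, and $W|_{B_\rho}$ is independent of $R$. The number $\lambda_*\in(0,b)$ is any eigenvalue, of multiplicity $m$, of the operator on $\mathbb R^2$ obtained by continuing the cladding to infinity. Here constants may depend on $W|_{B_\rho}$ and $\lambda_*$.*

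*Proof.* The upper bound follows from (2.13), since $\mathcal C$ has length $4\pi/R$.

We first derive a general lower bound. Let $\varphi_j$ be real orthonormal eigenfunctions of $H$ for the $\nu_j$, and let $c_j=((\varphi_j,\psi_i))_i$. At $z=\nu_j$ we have $\varphi_j=\sum_i(c_j)_iy_i$. Put $u_j=\mathcal X\varphi_j$ at this $z$. Expand the logarithm in (2.13) and compute residues from (2.14). This gives
$$\gamma=\sum_j\operatorname{Im}\big(c_j^\top F(\nu_j)c_j\big)+O(R\beta^4)=\sum_j\operatorname{Im}\langle\Lambda(\nu_j)u_j,\bar u_j\rangle+O(R\beta^4).$$
The second equality follows on testing the equation for $u_j$ with $\bar u_j$, since $A^0(\nu_j)$ is real. Let $\Pi$ project onto the Fourier modes $|n|\le\sqrt g\,R/2$ on $\Gamma$. By Lemma 2.2, the $j$th term is at least $c\|\Pi u_j\|_{0,\Gamma}^2$.

To pass from $u_j$ to $\varphi_j$, let $t$ solve $(-\Delta+b-\nu_j)t=0$ in $\Omega$ with $\partial_rt=\Pi\varphi_j$. Its trace lies in the range of $\Pi$, and $\|t\|_1\lesssim\|\Pi\varphi_j\|_{0,\Gamma}$. Since $b-\nu_j\gtrsim1$, an exponentially weighted energy estimate gives $\|t\|_{L^2(B_{\sigma R})}\lesssim e^{-cR}\|\Pi\varphi_j\|_{0,\Gamma}$. By (2.11), $\|u_j-\varphi_j\|_1\lesssim\beta$. Therefore (2.12) and Green's formula give
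$$\langle\Lambda u_j,t\rangle=\mathfrak a(u_j-\varphi_j,t)=\langle u_j-\varphi_j,\Pi\varphi_j\rangle+O\big(e^{-cR}\beta\,\|\Pi\varphi_j\|_{0,\Gamma}\big).$$
It follows that $\|\Pi\varphi_j\|_{0,\Gamma}\lesssim\|\Pi u_j\|_{0,\Gamma}+e^{-cR}\beta$, and hence
$$\gamma\ge c\sum_j\|\Pi\varphi_j\|_{0,\Gamma}^2-Ce^{-cR}\beta^2.\tag{2.15}$$

*Case (F).* Let $\varphi>0$ be the normalized ground state. By (b), $\alpha\|\varphi\|_{L^2(B_\rho)}^2\ge g$, so $\varphi\approx1$ on $D$ by Harnack's inequality. Thus
$$\varphi=\alpha(H_1-\lambda_*)^{-1}(1_D\varphi)\approx w .$$

To verify (c), let $v\perp\varphi$ be real with $\|v\|_0=1$. The form of $H-\lambda_*$ at $v$ equals $q=\int\varphi^2|\nabla(v/\varphi)|^2$. Poincaré's inequality gives a number $a$ with $\|v-a\varphi\|_{L^2(D)}^2\lesssim q$. Applying (b) to $v-a\varphi$ gives $g\lesssim q$. So the spectral gap is bounded below, and (c) holds with $m=1$.

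The Fejér kernel of order $\lfloor\sqrt g\,R/2\rfloor$ is nonnegative and has mass at least $c$ on an arc of unit length about its center. By (2.3), the Fejér mean of $\varphi|_\Gamma$ is therefore at least $c\varphi$ pointwise. Its norm is at most $\|\Pi\varphi\|_{0,\Gamma}$. Hence $\|\Pi\varphi\|_{0,\Gamma}\gtrsim\beta$, and (2.15) applies.

*Case (H).* Conditions (a) and (b) hold for large $\alpha$ and small $g$. Eigenfunctions below $b$ decay exponentially outside $B_\rho$, both for $H$ and for the operator on $\mathbb R^2$. After a cutoff, they are quasimodes for the other operator with error $O(e^{-cR})$. This gives (c) and the convergence of the eigenspaces as $R\to\infty$.

By unique continuation, an eigenfunction on $\mathbb R^2$ cannot vanish outside $B_\rho$. So it has a nonzero Fourier coefficient, of some fixed index $n$, on the circle $r=\rho$. For large $R$, the same coefficient of some $\varphi_j$ is bounded below in modulus. Now (2.5) gives $\|\Pi\varphi_j\|_{0,\Gamma}\gtrsim e^{-R\sqrt{b-\lambda_*}}\approx\beta$, and (2.15) applies again.

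In both cases, $\log(1/\gamma)\approx R$ by (2.3). ∎

## 3. Estimating the relative error in the loss

The main result of this section, Theorem 3.2, bounds the error in the loss by residuals of source problems. It requires no smoothness of $W$ and no restriction on the mesh size.

Let $U_h\subset H^1(\mathbb R^2)$ be a closed subspace, invariant under complex conjugation, whose restriction $V_h$ to $\Omega$ is finite dimensional. Pose (2.1) on $U_h$, and let $\gamma_h$ be the loss of the discrete eigenvalues in $\mathbb D$.

By (2.6), $y_i$ and $x_i$ have Galerkin approximations $y_{i,h}\in V_h$ and $x_{i,h}\in U_h$. They define matrices $A_h^0$ and $F_h$ as before. Put
$$e_i=y_i-y_{i,h},\qquad d_i=\mathcal Xy_{i,h}-x_{i,h}.$$
Note that $x_{i,h}$ is also the Galerkin approximation of $\mathcal Xy_{i,h}$. Galerkin orthogonality gives
$$(A^0-A^0_h)_{ij}=\mathfrak a(e_i,e_j).\tag{3.1}$$
Moreover, $(F_h)_{ij}=\mathfrak a(x_{i,h}-y_{i,h},y_{j,h})$ and $\mathfrak a(d_i,y_{j,h})=\mathfrak b(d_i,\mathcal Xy_{j,h})=\mathfrak b(d_i,d_j)$. Hence
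$$(F-F_h)_{ij}=\mathfrak s(y_i,y_j)-\mathfrak s(y_{i,h},y_{j,h})+\mathfrak b(d_i,d_j).\tag{3.2}$$

**Lemma 3.1.** *There is $\tau_0>0$ with the following property. If $\tau\le\tau_0$ and*
$$\|A^0-A_h^0\|\le\tau/R,\qquad\|F-F_h\|\le\tau\beta^2\qquad\text{on }\mathcal C,$$
*then there are exactly $m$ discrete eigenvalues in $\mathbb D$, and $|\gamma_h-\gamma|\lesssim\tau\beta^2$.*

*Proof.* A Neumann series shows that $N_h=(I-A_h^0)^{-1}$ exists on $\mathcal C$, with $\|N_h-N\|\lesssim\tau R$. By Rouché's theorem, $\det(I-A_h^0)$ has $m$ zeros in $\mathbb D$. They are the Galerkin eigenvalues of $H$ on $V_h$, so they are real.

The proof of Lemma 2.5 now applies to the discrete problem and gives (2.13) for $\gamma_h$. The two integrands differ by at most $C\|N_hF_h-NF\|\lesssim\tau R\beta^2$, and the contour has length $4\pi/R$. ∎

The residuals of the two source problems are
$$r_i(v)=(\psi_i,v)-\mathfrak a(y_{i,h},v),\qquad\tilde r_i(v)=\mathfrak a(y_{i,h},v)-\mathfrak b(x_{i,h},v).$$
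Call $Q$ interior if $B(x_Q,1)\subset\Omega$, and let $\|\cdot\|_*$ be the norm dual to $|\!|\!|\cdot|\!|\!|$. Taking maxima over $i\le L$ and $z\in\mathcal C$, define
$$\eta_1=\max\,\max_Q\frac{\|r_i\|_Q}{w_Q},\qquad\eta_2=\max\,\frac1{\beta^2}\sum_{Q\text{ interior}}w_Q\|\tilde r_i\|_Q,\qquad\eta_3=\max\frac{\|\tilde r_i\|_*}\beta,$$
$$\eta^2=R^2\eta_1^2+R\,\eta_1\eta_2+\eta_3^2 .$$

**Theorem 3.2 (Loss Estimator).** *Suppose Assumption 2.1 holds. There is $\eta_0>0$ such that, whenever $\eta\le\eta_0$, there are exactly $m$ discrete eigenvalues in $\mathbb D$ and*
$$|\gamma_h-\gamma|\lesssim\eta^2\beta^2 .$$
*In cases (F) and (H), $|\gamma_h-\gamma|\lesssim\eta^2\gamma$.*

*Proof.* Since $\sum_Qw_Q^2\lesssim1$, coercivity gives $\|e_i\|_1\lesssim\eta_1$. By (3.1), $\|A^0-A_h^0\|\lesssim\eta_1^2\le\eta^2/R$.

Since $e_i=(I+GB)Tr_i$, Lemma 2.4 and (2.7) give
$$\|e_i\|_{1,w}\lesssim R\eta_1,\qquad\|e_i\|_{1/2,\Gamma}\lesssim R\eta_1\beta .$$
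Also $\mathfrak b(d_i,\cdot)=\tilde r_i$. So (2.6) gives $|\!|\!|d_i|\!|\!|\lesssim\eta_3\beta$ and $|\mathfrak b(d_i,d_j)|\lesssim\eta_3^2\beta^2$.

The other terms in (3.2) equal
$$\mathfrak s(y_{i,h},e_j)+\mathfrak s(y_{j,h},e_i)+\mathfrak s(e_i,e_j).$$
The last of these is $O(R^2\eta_1^2\beta^2)$. For the first, let $\tilde e_j$ be $e_j$ extended outside $\Omega$ by $E$. As $e_j$ is $\mathfrak a$-orthogonal to $V_h$,
$$\mathfrak s(y_{i,h},e_j)=\mathfrak a(d_i,e_j)=\tilde r_i(\tilde e_j)+\langle\Lambda e_j,d_i\rangle .$$
The boundary term is $O(R\eta_1\eta_3\beta^2)$.

Split $\tilde e_j$ into $\sum_{Q\text{ interior}}\chi_Qe_j$ and a remainder. The sum contributes $O(R\eta_1\eta_2\beta^2)$ to $\tilde r_i(\tilde e_j)$. The remainder is supported in $r\ge R-2$, and by Lemma 2.2 its norm $|\!|\!|\cdot|\!|\!|$ is $O(R\eta_1\beta)$. So it contributes $O(R\eta_1\eta_3\beta^2)$.

The term $\mathfrak s(y_{j,h},e_i)$ is treated in the same way. Thus $\|F-F_h\|\lesssim\eta^2\beta^2$. Apply Lemma 3.1 and Theorem 2.6. ∎

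*Remark 3.3 (Computability).* As in [9], any source estimator that bounds the residual norms may replace them. The weights can be obtained from one further source problem. Let $w_h$ approximate $w$, and suppose that the local norms of its residual are at most $\tau\|w_h\|_{L^2(Q)}$. The proof of Lemma 2.4 applies to $H_1-\lambda_*$ and gives
$$\|w-w_h\|_{1,w}\lesssim R\tau\big(1+\|w-w_h\|_{1,w}\big).$$
If $R\tau$ is small, then $\|w_h\|_{L^2(Q)}\approx w_Q$ for every $Q$. This determines the weights and $\beta$ up to constants. For a cluster outside cases (F) and (H), the computable number $\beta^2/|\gamma_h|$ then serves as a condition number.

## 4. Application to finite element discretizations

The main result of this section, Theorem 4.3, gives the mesh size at which relative accuracy sets in. Constants may now also depend on $p$ and on the constants in the next assumption.

**Assumption 4.1 (On Regularity and Meshes).** If $p\ge2$, then $W$ has uniformly bounded derivatives up to order $p-1$ away from finitely many closed interfaces in $B_{\sigma R}$. The interfaces are uniformly smooth and uniformly separated. If $p=1$, nothing further is required of $W$. The space $V_h$ is the Lagrange space of degree $p$ on a shape-regular triangulation with element diameters at most $h$. Along $\Gamma$ and the interfaces it uses exact curved elements, regular in the sense of [3].

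Sobolev norms are now taken piecewise. We use three standard facts.

- Local elliptic regularity [16, Ch. 4] holds up to order $p+1$, uniformly in $R$. With (2.8), it gives $|Tf|_{j+2}\lesssim|f|_j$ for $0\le j\le p-1$.
- The nodal interpolant $J_h$ satisfies $\|v-J_hv\|_{H^1(K)}\lesssim h^j\|v\|_{H^{j+1}(K)}$ for $1\le j\le p$.
- There is a local projection $I_h$ onto $V_h$, of Scott–Zhang type, with $\|\nabla I_hv\|_K+h_K^{-1}\|v-I_hv\|_K\lesssim\|\nabla v\|_{\text{patch}(K)}$. It can be chosen to preserve discrete boundary values. See [3, 13].

Let $P$ be the $\mathfrak c$-orthogonal projection onto $V_h$. For $h$ small compared with $M^{-1/2}$, testing with $I_h(\chi\bar u)$ proves (2.10) for Galerkin solutions too. Hence $|Pv|_1\lesssim|v|_1$, and
$$|v-Pv|_1\lesssim h^j|v|_{j+1},\qquad1\le j\le p.\tag{4.1}$$
Put $\delta=Rh^{2p}$.

**Lemma 4.2.** *There is $\delta_0>0$ such that the following holds for $\delta\le\delta_0$. Let $y\in H^1(\Omega)$, let $y_h\in V_h$ be its Galerkin approximation for $\mathfrak a$, and put $e=y-y_h$. Represent the residual by $\mathfrak c(\varepsilon,\cdot)=\mathfrak a(e,\cdot)$. Then*
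$$|\varepsilon|_1\lesssim|y-Py|_1.\tag{4.2}$$
*For $y=y_i$, moreover,*
$$\|\varepsilon\|_{1,w}\lesssim h^p,\qquad\|e\|_{1,w}\lesssim h^p+\delta,\qquad|\langle q,e\rangle|\lesssim\delta\beta\,\|q\|_{p-1/2,\Gamma}.\tag{4.3}$$

*Proof.* We have $P\varepsilon=0$ and $e=\varepsilon+TBe$. Therefore $e=(I+GB)\varepsilon$, and
$$\varepsilon=(I-P)y-(I-P)TBe.\tag{4.4}$$
Write $e=e^\flat+e^\sharp$, where
$$e^\flat=\sum_{k<2p}(TB)^k\varepsilon,\qquad e^\sharp=(TB)^p(I+GB)(TB)^p\varepsilon .$$
By symmetry and the orthogonality of $\varepsilon$, for any $f$ and $k\ge0$,
$$(f,(TB)^k\varepsilon)=\mathfrak c\big((I-P)T(BT)^kf,\ \varepsilon\big).\tag{4.5}$$
For $k=p$, the operator $T(BT)^k$ gains at least $p+1$ derivatives. Using (4.1) in the dual family of norms, we obtain $|(TB)^p\varepsilon|_0\lesssim h^p|\varepsilon|_1$. With Lemma 2.4, this gives
$$|e^\flat|_1\lesssim|\varepsilon|_1,\qquad|e^\sharp|_{p+1}\lesssim Rh^p|\varepsilon|_1 .$$
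Insert the splitting in (4.4). Applying (4.1) with $j=1$ to $TBe^\flat$ and with $j=p$ to $TBe^\sharp$ gives
$$|\varepsilon|_1\lesssim|y-Py|_1+(h+\delta)|\varepsilon|_1 .$$
The last term is absorbed, which proves (4.2).

For $y=y_i$, iterating $y=T(\psi_i+By)$ from (2.9) gives $\|y\|_{p+1,w}\lesssim1$. The first two bounds in (4.3) follow. Using (4.5) for the terms of $e^\flat$, we also get
$$|(f,e)|\lesssim\delta\,\|f\|_{p-1}^*.\tag{4.6}$$

Given $q$, choose $\xi$ supported in $R-1\le r\le R$, with $\partial_r\xi=q$ on $\Gamma$ and $\|\xi\|_{p+1}\lesssim\|q\|_{p-1/2,\Gamma}$. The Cauchy–Schwarz inequality gives $\|\xi\|_{p+1}^*\lesssim\beta\|q\|_{p-1/2,\Gamma}$. Green's formula and Galerkin orthogonality give
$$\langle q,e\rangle=\mathfrak a(\xi-J_h\xi,e)-((-\Delta+b-z)\xi,e).$$
The first term is at most $Ch^p(h^p+\delta)\|\xi\|_{p+1}^*$, and (4.6) bounds the second. ∎

### 4.1. The exact radiation condition

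Take $U_h=\{v\in H^1(\mathbb R^2):v|_\Omega\in V_h\}$. This is the finite element method on $\Omega$ with the boundary operator $\Lambda(z)$.

**Theorem 4.3 (Relative Accuracy).** *Suppose Assumptions 2.1 and 4.1 hold. If $Rh^{2p}$ is sufficiently small, there are exactly $m$ discrete eigenvalues in $\mathbb D$, and*
$$|\gamma_h-\gamma|\lesssim Rh^{2p}\beta^2 .$$
*In cases (F) and (H),*
$$|\gamma_h-\gamma|\lesssim h^{2p}\log(1/\gamma)\,\gamma .$$

*Proof.* Céa's lemma and (3.1) give $\|A^0-A_h^0\|\lesssim h^{2p}=\delta/R$.

Let $v_i=(x_i-y_i)|_\Omega$. We claim that
$$\|v_i\|_{p+1}+\|x_i\|_{p+1/2,\Gamma}+\|\Lambda x_i\|_{p-1/2,\Gamma}\lesssim\beta.\tag{4.7}$$
We know that $\|y_i\|_{p+1/2,\Gamma}\lesssim\beta$, and $\|v_i\|_1\lesssim\beta$ by (2.11). Interior regularity bounds $v_i$ away from $\Gamma$.

Multiply $v_i$ by a radial cutoff that equals one near $\Gamma$ and vanishes for $r<R-2$. The product solves a problem with constant potential $b$, a volume source of size $O(\beta)$ in $H^p$, and the boundary condition $\partial_rv=\Lambda v+\Lambda y_i$. This problem is uniformly coercive and commutes with rotations. Applying $(R^{-1}\partial_\theta)^k$ for $k\le p$ gives $\|v_i\|_{p+1/2,\Gamma}\lesssim\beta$. Lemma 2.2 and Neumann regularity complete the proof of (4.7).

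By (2.12), (4.3) and (4.7),
$$\mathfrak s(y_i,y_j)-\mathfrak s(y_{i,h},y_{j,h})=\langle\Lambda x_i,e_j\rangle+\langle\Lambda x_j,e_i\rangle-\mathfrak s(e_i,e_j)=O(\delta\beta^2).\tag{4.8}$$

For this choice of $U_h$, the function $d_i$ solves the homogeneous exterior equation. On $\Omega$, it is the Galerkin error of
$$\mathcal Xy_{i,h}-y_{i,h}=v_i-(\mathcal Xe_i-e_i)$$
for the uniformly coercive form $\mathfrak a-\langle\Lambda\cdot,\cdot\rangle$. Céa's lemma, (4.7) and (2.11) give
$$\|d_i\|_1\lesssim(h^p+\delta)\beta.\tag{4.9}$$
Hence $|\mathfrak b(d_i,d_j)|\lesssim\delta\beta^2$. By (3.2), $\|F-F_h\|\lesssim\delta\beta^2$. Apply Lemma 3.1 and Theorem 2.6. ∎

### 4.2. Perfectly matched layers

Extend the triangulation to $B_{2R}$, with the same properties. Let $U_h$ be the Lagrange space that vanishes on $\partial B_{2R}$, extended by zero. Then (2.1) becomes a linear matrix eigenproblem.

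**Proposition 4.4.** *Suppose Assumptions 2.1 and 4.1 hold and $R^2h^{2p}\le1$. Then there are exactly $m$ discrete eigenvalues in $\mathbb D$, and*
$$|\gamma_h-\gamma|\lesssim\big(R^{4/3}h^{2p}+e^{-cR}\big)\beta^2 .$$
*In cases (F) and (H), $\beta^2$ may be replaced by $\gamma$.*

*Proof.* Here $\delta\le1/R$ and $\delta\le h^p$. The bound on $A^0-A_h^0$ and (4.8) depend only on $V_h$, so they remain valid. By (2.6) and Galerkin orthogonality,
$$|\mathfrak b(d_i,d_j)|\lesssim R^{2/3}\max_k\operatorname{dist}_{H^1(\mathbb R^2)}(\mathcal Xy_{k,h},U_h)^2 .$$

Lemma 2.2, (4.7) and local regularity give $\|x_k\|_{H^{p+1}(r>R)}\lesssim R^{1/3}\beta$. On functions supported in $r>5R/4$, the form $\mathfrak e_z$ is uniformly coercive, because $\omega\gtrsim1$ there. An exponentially weighted energy estimate therefore gives $\|x_k\|_{H^{p+1}(r>7R/4)}\lesssim e^{-cR}\beta$.

Let $\chi$ be a smooth cutoff that falls from one to zero between $r=7R/4$ and $r=2R$. Use $I_h$ to extend $y_{k,h}-J_hy_k$ to a function $\xi_h\in U_h$ whose exterior norm is bounded by its trace norm. That trace norm is $O(h^p\beta)$, by (4.3). Set $u_h=J_h(\chi x_k)+\xi_h$. Then
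$$\mathcal Xy_{k,h}-u_h=\begin{cases}(v_k-J_hv_k)-(\mathcal Xe_k-e_k)&\text{in }\Omega,\\ x_k-J_h(\chi x_k)-\mathcal Xe_k-\xi_h&\text{for }r>R.\end{cases}$$
By (4.7), (2.11) and Lemma 2.2, its $H^1$ norm is at most $C(R^{1/3}h^p+e^{-cR})\beta$. Now apply (3.2) and Lemma 3.1. ∎

### 4.3. Size of the estimator and sharpness

The estimator of Section 3 comes within one factor of $R$ of the a priori bound.

**Proposition 4.5.** *In the setting of Theorem 4.3, $\eta^2\lesssim R^2h^{2p}$.*

*Proof.* By (4.3), $\eta_1\lesssim h^p$. Since $\tilde r_i(v)=\mathfrak a(d_i,v)-\langle\Lambda d_i,v\rangle$, (4.9) gives $\eta_3\lesssim h^p+\delta\lesssim Rh^p$.

The function $x_{i,h}-y_{i,h}$ is the Galerkin solution for $\mathfrak a$ with the boundary load $\Lambda x_{i,h}$, and $\tilde r_i$ is its residual. Put $\ell=\Lambda(x_{i,h}-x_i)$, so that $\|\ell\|_{-1/2,\Gamma}\lesssim(h^p+\delta)\beta$. The exact solution for this load is $v_i+G\ell$, and (4.2) gives
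$$\beta^2\eta_2\lesssim\max\|(I-P)(v_i+G\ell)\|_1^* .$$

For a boundary load $q$, (2.8) gives $\|Tq\|_1^*\lesssim\beta\|q\|_{-1/2,\Gamma}$. Since $v_i=(I+GB)T\Lambda x_i$, Lemma 2.4, (4.7) and local regularity give $\|v_i\|_{p+1}^*\lesssim R\beta^2$. Also
$$G\ell=\sum_{k\le p}(TB)^kT\ell+(TB)^pGBT\ell ,$$
so $\|(I-P)G\ell\|_1^*\lesssim(1+Rh^p)(h^p+\delta)\beta^2$. Hence $\eta_2\lesssim Rh^p$. ∎

We finish by showing that the mesh condition in Theorem 4.3 cannot be weakened. Fix a smooth core potential $W$ as in case (H), whose lowest eigenvalue on $\mathbb R^2$ lies in $(0,b)$. Suppose the mesh contains at least $ch^{-2}$ straight triangles of diameter comparable to $h$ in $B_1$.

**Proposition 4.6.** *There is a potential $W'$ such that $W$ and $W'$ satisfy case (F) and Assumption 4.1 with constants independent of $h$ and $R$, and have identical Galerkin matrices, while their fundamental losses satisfy*
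$$\gamma/\gamma'\ge c\exp(cRh^{2p}).$$

*Proof.* Fix a nonzero real smooth function $\phi$, supported in a small disc and orthogonal to polynomials of degree $2p$. In each of the designated triangles, place a copy of $\phi$ scaled by $h$, and set
$$V=\pm\,\epsilon h^{p-1}\sum_K\phi\Big(\frac{x-x_K}h\Big),\qquad W'=W+V .$$
The derivatives of $V$ up to order $p-1$ are uniformly bounded. For a small fixed $\epsilon$, the assumptions persist. The vanishing moments make the Galerkin matrices identical.

Let $(\nu,\varphi)$ be the ground state of $H$, and choose the sign so that $\int V\varphi^2\le0$. Put $\xi=-th^2V$, with $t>0$. The form of $H+V-\nu$ at $\varphi(1+\xi)$ equals
$$\int\varphi^2|\nabla\xi|^2+\int V\varphi^2(1+\xi)^2\le(Ct^2-ct)\,h^{2p}.$$
Here we used $\varphi\approx1$ on $B_1$, $\|V\|_0^2\approx h^{2p-2}$, and $\|\nabla V\|_0^2\approx h^{2p-4}$. Taking $t$ small shows that the lowest eigenvalue of $H+V$ satisfies $\nu'\le\nu-ch^{2p}$.

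Theorem 2.6 in case (F), together with Lemma 2.3, gives
$$\gamma\approx e^{-2R\sqrt{b-\nu}},\qquad\gamma'\approx e^{-2R\sqrt{b-\nu'}},$$
with uniform constants. The result follows. ∎

Thus, once $Rh^{2p}$ is large, no number computed from the Galerkin matrices approximates both losses within a fixed factor. Together with Theorem 4.3, this identifies $h^{2p}\log(1/\gamma)\approx1$ as the threshold for relative accuracy over this class of fibers.
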